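# Two-player ARRIVAL is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability switching games are the two-player version of the ARRIVAL problem. Fearnley, Gairing, Mnich and Savani showed that deciding the winner is PSPACE-hard and in EXPTIME, and left the gap open. We prove EXPTIME-completeness using the Lock & Key games of Avni, Ghorpade and Guha. Hardness holds on planar graphs of maximum degree three and bounded pathwidth. On these graphs, with binary switches, the optimal running time is $2^{\Theta(n)}$, unconditionally. We also prove EXPTIME-completeness of six stochastic ARRIVAL problems.

## 1. The problem and the results

A *switching game* is played by moving a token through a finite directed graph from a given start vertex. There are three kinds of vertices.

- At a *player vertex*, its owner, Player 1 or Player 2, chooses an outgoing edge.
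- A *switch* has a list of successors. Successive visits use them in cyclic order, starting with the first. The switch is *binary* if the list has length two.
- A *terminal* is labelled $\mathsf{win}_1$ or $\mathsf{win}_2$ and ends the play.

Every nonterminal vertex has a successor. Both players see the entire history. Player 1 wins exactly when the token reaches a terminal labelled $\mathsf{win}_1$.

A *stochastic* switching game also has random vertices, which choose a successor according to a given rational distribution. Its value, $\mathrm{val}$, is the probability of reaching $\mathsf{win}_1$ under optimal play.

### Previous results

Without players or randomness, the problem is ARRIVAL, which Dohrau et al. [4] introduced and placed in NP ∩ coNP. On $n$ vertices it can be solved in time $2^{O(\sqrt n\log n)}$ [6], and in quasi-polynomial time when the treewidth is bounded [7].

Fearnley, Gairing, Mnich and Savani [5] introduced the games as a deterministic analogue of simple stochastic games. They proved that the problem with Player 1 alone is NP-complete, and that the two-player problem is **PSPACE-hard and in EXPTIME**. Ani et al. [1] obtained PSPACE-hardness for related two-player models without closing this gap.

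Webster [9] introduced the stochastic versions. For the six problems shown complete in Theorem 2, the known upper bound was EXPTIME and the known lower bounds did not exceed PSPACE-hardness.

These are the best bounds I know of. The literature is cited from memory, as I could not run a search.

### New results

**Theorem 1.** *Deciding the winner of a switching game is EXPTIME-complete. Moreover, there are constants $k$ and $\delta>0$ with the following property. Restrict to games with binary switches whose graphs are planar, have total degree at most three, and have pathwidth at most $k$. Then:*

1. *The problem remains EXPTIME-complete.*
2. *On $n$-vertex games it can be solved in time $2^{O(n)}$, but no deterministic algorithm solves it in time $O(2^{\delta n})$.*

The definition in [5] has a single target. To match it, identify all $\mathsf{win}_1$ terminals and give the terminals self-loops. Both conclusions then hold for single-target games of bounded pathwidth that are planar after deleting the target.

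**Theorem 2.** *Stochastic switching games have the following complexity. The bold entries are new.*

| Players present | $\mathrm{val}>0$ | $\mathrm{val}=1$ | $\mathrm{val}>1/2$ (or $\ge 1/2$) |
|---|---|---|---|
| Player 1 only | in NP | **EXPTIME-complete** | **EXPTIME-complete** |
| Player 2 only | **EXPTIME-complete** | in coNP | **EXPTIME-complete** |
| Both | **EXPTIME-complete** | **EXPTIME-complete** | **EXPTIME-hard** |

### Method

Avni, Ghorpade and Guha [2] prove hardness of pawn games by storing a machine's tape in locks that are toggled by keys. They implement locks and keys with gadgets in which a player who deviates loses. We follow this plan.

The obstacle is that their gadgets share memory, since one pawn can own vertices in many gadgets. A switch is purely local. It can be read only by visiting it, the visit changes it, and it cannot tell where the token came from.

We therefore give each occurrence of a key private memory, which is read only when a player disputes a move. Enforcing rules by challenges is a classical technique; see, for example, [8]. A dispute ends the game, so we only need a bit that can be flipped many times and tested once. The main new ingredient is a constant-size switching gadget for such a bit.

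## 2. Conventions and toggle games

Player $i$ *forces* a game if he has a strategy under which every play is finite and ends in his win. For Player 2 this is stronger than winning. A *relay* is a player vertex with one successor, so its owner is irrelevant.

A *toggle game* has player vertices, terminals and *toggles*, and starts at a player vertex. A toggle holds a bit with a specified initial value. It has exactly three incident edges: an ordinary incoming edge, an outgoing edge, and an incoming *test edge*.

- If the token arrives on the ordinary edge, the bit flips and the token takes the outgoing edge.
- If the token arrives on the test edge, the game ends. Player 1 wins if the bit is 1, and Player 2 wins if it is 0.

When we subdivide a test edge, only its last piece remains a test edge.

Our three simulations use the same argument. A player who forces the old game maintains a simulated play consistent with his strategy. We show that he can carry out each simulated step in finitely many moves of the new game, unless he wins the new game first. We also show that a simulated win gives him a real win. Since the simulated play is finite and ends in his win, he forces the new game.

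## 3. Switches simulate toggles

**Lemma 3.** *Every toggle can be replaced by a constant-size gadget with binary switches so that a player who forces the toggle game also forces the resulting switching game. The replacement preserves planarity and the property that total degrees are at most three and outdegrees at most two.*

**Proof.** Use the following nine vertices. Each occurrence of $\mathsf{win}_i$ is a separate terminal.

| Vertex | Kind | Successors (in order, for switches) |
|---|---|---|
| $x$ | switch | $(p_1,p_2)$ if the initial bit is 1, otherwise $(p_2,p_1)$ |
| $p_1$ | Player 1 | $p_2,\ g_1$ |
| $p_2$ | Player 2 | exit, $g_2$ |
| $f_1$ | switch | $(q_1,\mathsf{win}_1)$ |
| $g_1$ | switch | $(f_1,\mathsf{win}_2)$ |
| $q_1$ | Player 2 | $x,\ g_1$ |
| $f_2$ | switch | $(q_2,\mathsf{win}_2)$ |
| $g_2$ | switch | $(f_2,\mathsf{win}_1)$ |
| $q_2$ | Player 1 | $f_1,\ g_2$ |

The ordinary incoming edge enters $x$, the test edge enters $f_2$, and "exit" is the toggle's outgoing edge.

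The gadget *stores* 1 if the next successor of $x$ is $p_1$, and stores 0 otherwise. It is *clean* if none of $f_1,g_1,f_2,g_2$ has been visited. Initially it is clean and stores the correct bit.

Suppose that the token arrives at $g_j$ for the first time. We use two facts.

**(A)** If $f_j$ has not been visited, Player $3-j$ wins by the route
$$g_j\to f_j\to q_j\to g_j\to\mathsf{win}_{3-j}.$$
The only choice on this route is at $q_j$, which he owns.

**(B)** If $f_j$ has been visited exactly once, Player $j$ wins, because the continuation is
$$g_j\to f_j\to\mathsf{win}_j.$$

*Ordinary entry into a clean gadget.* Fix either player $i$. The visit to $x$ flips the stored bit. Let Player $i$ decline to move from $p_i$ to $g_i$. If his opponent moves from $p_{3-i}$ to $g_{3-i}$, Player $i$ wins by (A). Otherwise the token exits and the gadget is still clean. Thus each player can ensure that either the flip is simulated correctly or he wins.

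*Test entry into a clean gadget.* Let $p_i$ be the next successor of $x$, so Player $i$ is the one who should win the test. Consider the route
$$f_2\to q_2\to f_1\to q_1\to x\to p_i\to g_i.$$
Player $i$ follows it at his own vertices $q_{3-i}$ and $p_i$. His opponent can leave it only by moving from $q_i$ to $g_i$. In either case, the token first reaches $g_i$ when $f_i$ has been visited exactly once. Player $i$ wins by (B).

This proves the simulation claim.

*Planarity.* Use straight edges and the coordinates
$$x=(0,0),\quad p_2=(6,0),\quad g_2=(6,2),\quad f_2=(6,3),\quad q_2=(4,3),$$
$$f_1=(3,3),\quad q_1=(0,3),\quad p_1=(2,1),\quad g_1=(2,2).$$
The first seven vertices form a cycle along the boundary of a rectangle. The other six edges between the nine vertices are
$$xp_1,\quad p_1p_2,\quad p_1g_1,\quad g_1f_1,\quad q_1g_1,\quad q_2g_2.$$
They lie inside the rectangle and do not cross. The three external edges attach at the corners $x,p_2,f_2$. This drawing and its mirror image realize both cyclic orders of those edges.

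*Degrees.* Draw each terminal as a leaf whose edge is next to the other outgoing edge of its switch. The vertices of degree four are $x,p_2,f_1,f_2,g_1,g_2$. At each of them, the two incoming edges are consecutive in the drawing. Merge those two edges at a new relay. The drawing stays planar and all degrees become at most three. ∎

## 4. Toggles simulate locks and keys

A *Lock & Key game* [2] has player vertices, terminals, and a set of locks, each initially open or closed. Each edge $e$ has two sets of locks, $\lambda(e)$ and $\kappa(e)$. Taking $e$ is legal if all locks in $\lambda(e)$ are open. Taking it turns the keys of the locks in $\kappa(e)$, which changes the state of each of them.

We assume that every nonterminal vertex has an outgoing edge and that a player with no legal move loses. The size of the game counts its vertices, edges, locks and label occurrences.

**Lemma 4.** *A Lock & Key game can be transformed in polynomial time into a toggle game of linear size so that a player who forces the former also forces the latter.*

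**Proof.** *Recording moves.* Replace each edge $e=(u,v)$ by a path from $u$ to $v$. The path first visits a new vertex $a_e$, owned by the opponent of the owner of $u$. It then passes through two toggles $z_{e,\ell,0}$ and $z_{e,\ell,1}$ for each $\ell\in\kappa(e)$. Their initial bits are 1 and 0, respectively.

Let $t(e)$ count the completed traversals of this path. Whenever the token is at an original vertex or at some $a_{e'}$,
$$z_{e,\ell,d}\text{ holds }1\iff t(e)\equiv d\pmod 2. \tag{1}$$

*Auditing a lock.* Fix a lock $\ell$, and let $e_1,\dots,e_r$ be the edges carrying its key. Put $o_\ell=0$ if $\ell$ is initially open, and $o_\ell=1$ otherwise. Then
$$\ell\text{ is open}\iff t(e_1)+\dots+t(e_r)\equiv o_\ell\pmod2. \tag{2}$$

Add terminals $A_\ell(0,0)=\mathsf{win}_1$ and $A_\ell(0,1)=\mathsf{win}_2$. For $1\le j\le r$ and $b,d\in\{0,1\}$, add:

- a Player 1 vertex $A_\ell(j,b)$ with successors $B_\ell(j,b,0)$ and $B_\ell(j,b,1)$;
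- a Player 2 vertex $B_\ell(j,b,d)$ with successors $A_\ell(j-1,b\oplus d)$ and $C_\ell(j,d)$;
- a relay $C_\ell(j,d)$ whose outgoing edge is the test edge of $z_{e_j,\ell,d}$.

No bit changes during an audit. We claim that from $A_\ell(j,b)$, Player 1 forces a win if
$$t(e_1)+\dots+t(e_j)\equiv b\pmod2, \tag{3}$$
and Player 2 forces a win otherwise.

The case $j=0$ is immediate. Let $j\ge1$. If (3) holds, Player 1 chooses $d=t(e_j)\bmod2$. He wins the test by (1), and he wins from $A_\ell(j-1,b\oplus d)$ by induction.

If (3) fails, consider any choice of $d$. If $d\not\equiv t(e_j)$, Player 2 wins the test. Otherwise (3) fails for $(j-1,b\oplus d)$, and Player 2 wins by induction. This proves the claim.

*Challenging a move.* For each $e=(u,v)$ and $\ell\in\lambda(e)$, add an edge from $a_e$ to

- $A_\ell(r,o_\ell)$ if Player 1 owns $u$;
- $A_\ell(r,1-o_\ell)$ if Player 2 owns $u$.

Here $r$ is the number of edges carrying the key of $\ell$. By (2) and the claim, the owner of $u$ forces this audit if $\ell$ is open, and the opponent forces it if $\ell$ is closed.

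A player who forces the Lock & Key game now follows his strategy. He challenges exactly the illegal moves of his opponent, each time choosing a closed lock. His own moves are legal, so he wins every audit that occurs. As long as there is no audit, the play simulates a legal play consistent with his strategy. Hence he forces the toggle game.

Each edge, lock and label occurrence contributes a constant number of vertices and edges. ∎

## 5. Removing crossings

A *crossing* is a vertex with two incoming edges, each paired with its own outgoing edge. The token must leave on the edge paired with the one on which it arrived. We draw one pair from west to east and the other from south to north.

**Lemma 5.** *In a toggle game with crossings, every crossing can be replaced by a constant-size planar toggle gadget so that a player who forces the old game also forces the new one. The gadget has the same cyclic order of external edges, total degrees at most three, and outdegrees at most two.*

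**Proof.** For toggles $y,z$, define a four-vertex diamond $\mathrm{Or}(y,z)$. At its entrance, Player 1 chooses one of two Player 2 vertices. At the first, Player 2 may take the test edge of $y$. At the second, Player 2 may take the test edge of $z$. From either, Player 2 may instead proceed to a common exit relay. The diamond has three properties:

- If $y$ or $z$ holds 1, Player 1 can ensure that he wins or the token passes.
- If both hold 0, Player 2 forces a win.
- Player 2 can always ensure that the token passes.

The gadget has four arms $W,S,E,N$. Arms $W$ and $S$ lead inward and merge at a relay. The relay leads to a Player 1 vertex, which chooses between the outward arms $E$ and $N$.

Each arm $D$ passes through two toggles $D_0,D_1$ with initial bits 1 and 0. Thus $D_b$ holds 1 exactly when the number $t(D)$ of passages through this pair is congruent to $b$ modulo 2. The objects on each arm are connected in series, at the following distances from the centre.

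| Arm | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $S$ | $S_0$ | $S_1$ | | |
| $E$ | $\mathrm{Or}(S_0,N_1)$ | $\mathrm{Or}(S_1,N_0)$ | $E_1$ | $E_0$ |
| $N$ | $N_1$ | $N_0$ | $\mathrm{Or}(W_0,E_1)$ | $\mathrm{Or}(W_1,E_0)$ |
| $W$ | | | $W_0$ | $W_1$ |

Each toggle has exactly one test edge, which comes from a neighbouring arm at the same distance. Draw that edge along the corresponding quarter circle. Draw each diamond small, with each Player 2 vertex facing the toggle it tests. This drawing is planar and satisfies the degree bounds.

Both diamonds on $E$ have a toggle holding 1 exactly when $t(S)\equiv t(N)$. Both diamonds on $N$ have one exactly when $t(W)\equiv t(E)$. Between visits to the gadget we maintain the invariant
$$t(W)\equiv t(E),\qquad t(S)\equiv t(N)\pmod2,$$
which holds initially.

Suppose that the token enters from the west. When it reaches the centre, the first congruence is false and the second is true.

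Player 1 can go east and choose a toggle holding 1 in each diamond. He then wins, or the token exits east with the invariant restored.

Player 2 has the same guarantee. If Player 1 goes east, Player 2 lets the token pass, which restores the invariant. If Player 1 goes north, one of the diamonds there has both bits equal to 0. Player 2 lets the token reach that diamond and wins.

If the token enters from the south, the first congruence is true and the second is false. The same argument applies with east and north exchanged. Passing through $N_0$ and $N_1$ does not affect the diamonds on the north arm.

Thus each player can ensure that either the crossing is simulated correctly or he wins. ∎

## 6. Proof of Theorem 1

**Proposition 6.** *Let $L$ be decidable in deterministic time $2^{O(|w|)}$. There are a constant $c$ and a polynomial-time construction of switching games $H_w$ such that:*

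- *Player 1 forces $H_w$ if $w\in L$, and Player 2 forces $H_w$ otherwise.*
- *$H_w$ has at most $c(|w|+1)$ vertices and pathwidth at most $c$.*
- *$H_w$ is planar, with binary switches, total degrees at most three and outdegrees at most two.*

**Proof.** Chandra, Kozen and Stockmeyer [3] proved that alternating linear space equals deterministic time $2^{O(|w|)}$. Fix a one-tape alternating machine for $L$ that stays within cells $1,\dots,m$, where $m=O(|w|+1)$.

We may assume that every branch halts: add a linear-space counter and reject when the number of simulated steps exceeds the number of configurations. We may also assume that the initial state is nonhalting and that every nonhalting state has a transition on every symbol. All constants below depend only on this machine.

*Step 1: a Lock & Key game.* This step is the construction of [2]. For each cell $j$ and symbol $\gamma$, introduce a lock $\ell_{j,\gamma}$. It is initially open exactly when cell $j$ initially contains $\gamma$.

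Introduce a vertex $(q,j,\gamma)$ for each state, head position and scanned symbol. It belongs to Player 1 if $q$ is existential and to Player 2 if $q$ is universal. It is a $\mathsf{win}_1$ terminal if $q$ accepts and a $\mathsf{win}_2$ terminal if $q$ rejects. The start vertex describes the initial configuration.

Consider a transition from $(q,\gamma)$ that writes $\gamma'$, enters $q'$, and moves the head from $j$ to $j'$. Add an edge from $(q,j,\gamma)$ to a new Player 1 vertex. This edge carries the keys of $\ell_{j,\gamma}$ and $\ell_{j,\gamma'}$ if $\gamma\ne\gamma'$, and no keys otherwise.

For each symbol $\eta$, add an edge from the new vertex to $(q',j',\eta)$, locked by $\ell_{j',\eta}$. If $j'$ is out of range, make the new vertex a terminal instead; no legal play reaches it.

By induction along a legal play, the open locks describe the tape, and exactly one edge out of each intermediate vertex reached is legal. The game therefore follows the machine's computation. Since every branch halts, Player 1 forces it if $w\in L$, and Player 2 forces it otherwise.

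*Step 2: a toggle game.* Apply Lemma 4. Call a graph *narrow* if its vertices are divided into columns $1,\dots,m$ so that:

- each column has $O(1)$ vertices and incident edges;
- each edge joins equal or adjacent columns.

Put $(q,j,\gamma)$ and its intermediate successors in column $j$. Put the interior of the path replacing an edge in the column of that edge's tail. Put the audit of $\ell_{j,\gamma}$ in column $j$.

The key of $\ell_{j,\gamma}$ occurs on only $O(1)$ edges, all within column $j$. Challenges to this lock come from columns at distance at most one. Hence the toggle game is narrow.

Merge multiple incoming edges of player vertices and terminals through binary trees of relays. Replace choices among more than two edges by binary trees with the same owner. Subdivide edges if necessary to make the underlying undirected graph simple. These operations preserve forcing and narrowness, and give the required degree bounds.

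*Step 3: a planar toggle game.* Place column $j$ in the slab $[j,j+1)\times\mathbb R$ and draw the edges straight. Choose the positions so that no edge passes through another vertex and no three edges share an interior point. The positions can be chosen one at a time from a sufficiently large constant-size grid in each slab, because each must avoid only $O(1)$ lines.

Each slab meets $O(1)$ edges and so contains $O(1)$ intersection points. Make each intersection a crossing in that slab's column, and apply Lemma 5. The result is planar and narrow.

*Step 4: a switching game.* Apply Lemma 3, keeping each gadget in the column of its toggle. The resulting game $H_w$ is planar and narrow, has binary switches, and satisfies the degree bounds. By Lemmas 3–5, the correct player forces it.

Narrowness gives $O(m)$ vertices. The unions of pairs of consecutive columns form a path decomposition of constant width. ∎

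**Proof of Theorem 1.** A configuration consists of the token's position and the position of each switch in its list. There are at most exponentially many configurations, and at most $n2^n$ when the switches are binary. Solving the ordinary reachability game on configurations gives both upper bounds, as in [5].

By padding, some EXPTIME-complete language is decidable in time $2^{O(|w|)}$. Applying Proposition 6 to it proves hardness.

By the deterministic time hierarchy theorem, some language is decidable in time $2^{O(|w|)}$ but not in time $O(2^{|w|})$. Let $c$ be its constant in Proposition 6, and put $\delta=1/(2c)$. An $O(2^{\delta n})$ algorithm for the games would decide this language in time
$$\mathrm{poly}(|w|)+O(2^{|w|/2}),$$
a contradiction. Take $k$ to be the larger of the constants for the two languages. ∎

## 7. Proof of Theorem 2

**EXPTIME upper bounds.** Expand the game into its configuration graph and use three standard facts:

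- Finite turn-based stochastic reachability games have optimal positional strategies.
- Whether their value is positive, and whether it equals 1, can be decided in polynomial time.
- With only one player, the value can be computed in polynomial time by linear programming.

**Qualitative lower bounds.** Take $H_w$ from Proposition 6 for an EXPTIME-complete language $L$. Its value is 1 if $w\in L$ and 0 otherwise. This proves all lower bounds in the last row of the table.

Let $H_w$ have $n$ vertices, and put $K=n2^n$. The player who forces $H_w$ can do so within $K$ moves, using an attractor strategy on the configuration graph.

Obtain $H^i$ by keeping Player $i$ and making the other player's vertices uniformly random. Outdegrees are at most two. So, whatever Player $i$ does, the random choices in the first $K$ moves agree with any fixed strategy of the removed player with probability at least $2^{-K}$. This gives:

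| | $w\in L$ | $w\notin L$ |
|---|---|---|
| $\mathrm{val}(H^1)$ | $1$ | at most $1-2^{-K}$ |
| $\mathrm{val}(H^2)$ | at least $2^{-K}$ | $0$ |

The upper-right entry uses the fact that Player 2 forces a terminal, rather than merely an infinite play. The two remaining qualitative lower bounds follow.

**Threshold lower bounds.** We combine the standard ARRIVAL binary counter with a coin (compare [4, 9]). Put $r=2n$. Start at a random vertex $\rho$ that moves with equal probability to a terminal *failure* or to $d_1$. For $1\le j\le r$, let $d_j$ be a switch with list $(\rho,d_{j+1})$. Let $d_{r+1}$ be a terminal *success*.

Each switch forwards the token on every second visit. Success therefore occurs exactly when the first $2^r$ coin tosses all choose $d_1$. Its probability is
$$\varepsilon=2^{-2^r}<2^{-K}.$$

For Player 1, label success $\mathsf{win}_1$ and failure $\mathsf{win}_2$. Start with a fair choice between this counter and $H^1$. The value is
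$$\tfrac12\bigl(\mathrm{val}(H^1)+\varepsilon\bigr).$$

For Player 2, reverse the two labels and use $H^2$. The value is
$$\tfrac12\bigl(\mathrm{val}(H^2)+1-\varepsilon\bigr).$$

Both values are strictly above $1/2$ if $w\in L$ and strictly below $1/2$ otherwise. This proves hardness for both strict and non-strict thresholds.

**The NP and coNP entries.** These are included to complete the table, with no claim of novelty. With Player 1 alone, the value is positive exactly when some possible finite play reaches $\mathsf{win}_1$. Giving the random choices to Player 1 makes this a one-player switching game, which is in NP by [5].

With Player 2 alone, call a vertex set *safe* if:

- it contains no $\mathsf{win}_1$ terminal;
- it contains all successors of its switches and random vertices;
- it contains some successor of each of its Player 2 vertices.

The largest safe set $U$ is computable in polynomial time by repeated deletion. We claim that $\mathrm{val}<1$ exactly when some possible finite play reaches $U$.

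If such a play exists, Player 2 can follow it with positive probability and then stay in $U$.

Conversely, suppose $\mathrm{val}<1$. Fix an optimal positional strategy on configurations, and treat terminals as absorbing. The resulting finite Markov chain has a reachable bottom strongly connected component that avoids $\mathsf{win}_1$. Every switch occurring in this component is visited repeatedly and so uses all its successors. The vertices occurring in the component therefore form a safe set, which lies in $U$.

Reachability of $U$ is again a one-player switching problem. Thus $\mathrm{val}<1$ is in NP, and $\mathrm{val}=1$ is in coNP. ∎

For the threshold problem with both players and randomness, we have proved only hardness. The results do not determine the complexity of zero-player ARRIVAL.

## References

1. Ani, Demaine, Hendrickson and Lynch. *Trains, games, and complexity: 0/1/2-player motion planning through input/output gadgets.* WALCOM 2022; Theoretical Computer Science, 2023.
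2. Avni, Ghorpade and Guha. *A game of pawns.* Logical Methods in Computer Science 21(2), 2025.
3. Chandra, Kozen and Stockmeyer. *Alternation.* Journal of the ACM 28(1), 1981.
4. Dohrau, Gärtner, Kohler, Matoušek and Welzl. *ARRIVAL: A zero-player graph game in NP ∩ coNP.* In *A Journey Through Discrete Mathematics*, 2017.
5. Fearnley, Gairing, Mnich and Savani. *Reachability switching games.* ICALP 2018; Logical Methods in Computer Science 17(2), 2021.
6. Gärtner, Haslebacher and Hoang. *A subexponential algorithm for ARRIVAL.* ICALP 2021.
7. Haslebacher. *ARRIVAL: Recursive framework & $\ell_1$-contraction.* ICALP 2025.
8. Stockmeyer and Chandra. *Provably difficult combinatorial games.* SIAM Journal on Computing 8(2), 1979.
9. Webster. *The stochastic arrival problem.* Reachability Problems, 2022.
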